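# Satake compactifications of Bruhat-Tits buildings without local compactness

Claude

*Autonomous unpublished manuscript*

**Abstract:** Over a local field, Rémy, Thuillier and Werner recovered the Berkovich compactifications of a Bruhat-Tits building by embedding it into the space of seminorms on an absolutely irreducible representation. We prove that their theorem holds over a complete non-Archimedean field if and only if the field is stable, that is, defectless. Over such a field we extend it to all linear representations and to all homomorphisms of semisimple groups. We also answer two questions of these authors: the canonical embedding is the smallest of Landvogt's maps, and for split groups we determine when it is the only one.

**AMS classification:** 20E42, 51E24, 14G22, 12J25.

## Introduction

**1.** Let $k$ be a field which is complete for a non-trivial non-Archimedean absolute value, and let $G$ be a connected semisimple $k$-group. For each type $t$ of parabolic subgroups, Rémy, Thuillier and Werner [RTW1] constructed a map $\vartheta_t$ from the building $\mathcal B(G,k)$ to the analytic flag variety $\mathrm{Par}_t(G)^{\rm an}$. If $\overline A_t$ is the closure of the image of an apartment, their compactification $\overline{\mathcal B}_t(G,k)$ is the set $G(k)\cdot\overline A_t$, with the quotient topology from $G(k)\times\overline A_t$. It need not be compact when $k$ is not local. For the type $\delta$ of stabilizers of hyperplanes, $\overline{\mathcal B}_\delta(\mathrm{PGL}_V,k)$ consists of the homothety classes of non-zero diagonalizable seminorms on $V$.

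The main results of [RTW2] concern a local field $k$ and an absolutely irreducible representation $\rho:G\to\mathrm{GL}_V$, of cotype $t(\check\rho)$. The first identifies $\overline{\mathcal B}_{t(\check\rho)}(G,k)$ with a space glued from the weights, as in [We]. The second identifies it with the closure of the image of $\mathcal B(G,k)$ in $\overline{\mathcal B}_\delta(\mathrm{PGL}_V,k)$. Here one may use either a canonical map $\underline\rho$ or one of the maps given by Landvogt's functoriality [La]. The homeomorphism is deduced from compactness. For a discretely valued field, [RTW2, Theorem 4.8] proves that $\underline\rho$ extends to a continuous injection.

**2.** We drop irreducibility and find the exact range of fields for which the theorem is true. The field $k$ is *stable* if every finite extension has an orthogonal basis over $k$, or equivalently satisfies $ef=n$ [BGR, 3.6]. Fields which are discretely valued, spherically complete, algebraically closed, or of residue characteristic zero are stable.

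For any representation $\rho$, the normal fan of the convex hull of its weights defines by gluing a space $\overline{\mathcal B}{}^\rho(G,k)$; see (1.5).

***Theorem 1*** — *Let $\rho:G\to\mathrm{GL}_V$ be any linear representation.*

*(i) Every Landvogt map extends to a continuous equivariant injection of $\overline{\mathcal B}{}^\rho(G,k)$ into $\overline{\mathcal B}_\delta(\mathrm{PGL}_V,k)$.*

*(ii) If $k$ is stable, then Landvogt maps exist, and each of them induces a homeomorphism from $\overline{\mathcal B}{}^\rho(G,k)$ onto the closure of the image of $\mathcal B(G,k)$.*

*(iii) If $\rho$ is absolutely irreducible, then $\overline{\mathcal B}{}^\rho(G,k)\cong\overline{\mathcal B}_{t(\check\rho)}(G,k)$ over any $k$. If $k$ is stable, $\underline\rho$ is a Landvogt map.*

Applied to $\rho$ and to its dual, this contains both theorems of [RTW2].

Given a homomorphism $\phi:G\to H$, call a map $\phi_*:\mathcal B(G,k)\to\mathcal B(H,k)$ *toral* if it is equivariant and sends the apartment of a maximal split torus $S$ affinely into the apartment of a maximal split torus containing $\phi(S)$.

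***Theorem 2*** — *The following conditions on $k$ are equivalent.*

*(a) The field $k$ is stable.*

*(b) For every $G$ and every absolutely irreducible $\rho$, the map $\underline\rho$ induces a homeomorphism from $\overline{\mathcal B}_{t(\check\rho)}(G,k)$ onto a closed subspace of $\overline{\mathcal B}_\delta(\mathrm{PGL}_V,k)$.*

*(c) For every homomorphism $\phi:G\to H$ of semisimple groups and every type $t$ of $H$, each toral map $\phi_*$ extends to a closed embedding into $\overline{\mathcal B}_t(H,k)$ of the compactification of $\mathcal B(G,k)$ defined by the inverse image of the fan of $\overline{\mathcal B}_t(H,k)$.*

For split groups alone, the exact range is larger. It consists of all fields of characteristic zero, and of the fields of characteristic $p$ in which every element has a nearest $p$-th power (Proposition 6.1).

**3.** At the end of [RTW2, §4] it is asked whether an absolutely irreducible representation has only one Landvogt map and, if not, whether $\underline\rho$ can be recognized without analytic geometry. We view Landvogt maps as families of norms on $V$.

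***Theorem 3*** — *Let $G$ be split and let $\rho$ be absolutely irreducible with highest weight $\lambda$. Normalize Landvogt maps so that a given highest weight vector has norm $1$ at the origin.*

*(i) There is a smallest Landvogt map, and it is $\underline\rho$.*

*(ii) It is the only one if and only if the simple module of highest weight $\lambda$ over the residue field has dimension $\dim V$. Otherwise there is a continuum of them.*

Thus uniqueness always holds in equal characteristic. In mixed characteristic it means that the Weyl module is simple modulo $p$. For a non-split group, $\underline\rho$ is the restriction of the smallest map over a splitting field.

**4.** Compactifications attached to general fans are due to Charignon [Chr] for locally finite buildings; see [Cha] for their relation with analytic geometry over local fields. Reducible representations are treated for symmetric spaces in [HSWW]. Toral maps were built from invariant lattices in [Co, 6.4], [Zi] and [KP, 1.2]; the last reference also studies uniqueness for minuscule representations. The two extreme lattices used in Theorem 3 are classical [Ja, II.8].

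Our main task is to replace compactness. We show that if a sequence of points is sent to seminorms diagonalized by convergent bases, then a subsequence lies in a convergent sequence of apartments. This is reduced to a nearest point problem in a single root group, and stability solves that problem.

**Conventions.** As in [RTW2], semisimple groups are assumed to satisfy the functoriality hypothesis of [RTW1, 1.3.4]. It holds for quasi-split groups over any $k$, and for all groups if $k$ is discretely valued with perfect residue field. Besides the existence of the building, we use it only as stated in (3.3). Representations are non-zero and finite-dimensional. The valuation ring is $k^\circ$ and the residue field is $\tilde k$.

**Structure of the paper.** Section 1 sets up the objects. Section 2 proves Theorem 1 (i). Section 3 proves Theorem 3 and Theorem 1 (iii). Section 4 treats root groups, and Section 5 completes the proof of Theorem 1. Theorem 2 is proved in Section 6.

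## 1. Norms, buildings and toral maps

In this section $k$ is arbitrary. We allow $G$ to be reductive, so as to include Levi subgroups.

**(1.1)** A direct sum decomposition is *orthogonal* for an ultrametric seminorm if $\|\sum v_i\|=\max\|v_i\|$. A basis *diagonalizes* the seminorm if its lines form an orthogonal decomposition. A diagonalizable norm extends to any valued extension of $k$ by keeping such a basis orthogonal. The group $\mathrm{GL}_V(k)$ acts by $(g\cdot\|\cdot\|)(v)=\|g^{-1}v\|$.

**Lemma 1.1.** — *Fix a basis $e$ of $V$ and a complete flag $W_\bullet$. There are finitely many bases adapted to $W_\bullet$ such that every norm diagonalized by $e$ is diagonalized by one of them.*

***Proof.*** Let $w=\sum c_je_j$ span $W_1$. If $|c_j|\,\|e_j\|$ is maximal, replacing $e_j$ by $w$ gives another orthogonal basis. So $V$ is the orthogonal sum of $W_1$ and a coordinate hyperplane. Apply induction to this hyperplane and to the trace of $W_\bullet$ on it. $\square$

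Consequently, subspaces and quotients of a diagonalizable normed space are diagonalizable, and the distance from a vector to a subspace is attained. Conversely, if all these distances are attained, the Gram-Schmidt process gives an orthogonal basis.

**(1.2)** Let $\mathcal X(V,k)$ be the set of homothety classes of non-zero seminorms, with the Hausdorff topology of pointwise convergence. The classes diagonalized by a fixed basis form a simplex $\overline A_V$. The space $\overline{\mathcal B}_\delta(\mathrm{PGL}_V,k)$ is the image of the continuous map
$$\mathrm{GL}_V(k)\times\overline A_V\to\mathcal X(V,k),$$
with the quotient topology. See [RTW2, 3.1], where discreteness serves only to make all seminorms diagonalizable.

**Remark 1.2.** — The theorem would be false for the topologies induced by $\mathrm{Par}_t(G)^{\rm an}$ and $\mathcal X(V,k)$, already for the standard representation of $\mathrm{SL}_3$. Let $c_n\in k^\circ$ have distinct residues. The seminorms $|v_0+c_nv_1+c_n^2v_2|$ tend pointwise to $\max|v_i|$. But the points $[1:c_n:c_n^2]$ lie on a conic, so they do not tend to the Gauss point of $\mathbb P^{2,\rm an}$.

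**(1.3)** Let $S$ be a maximal split torus, $N$ its normalizer and $U_\alpha$ the root groups. The extended apartment $A$ is an affine space under $\Lambda=X_*(S)\otimes\mathbb R$. We choose an origin $o$, so that characters become functions on $A$. An element $s\in S(k)$ acts as the translation by the vector $\chi\mapsto\log|\chi(s)|$. Each $u\ne1$ in $U_\alpha(k)$ fixes a half-apartment $A^u=\{\alpha\ge r\}$. For $\xi\in\Lambda$, let $P(\xi)$ be the parabolic subgroup whose roots are those with $\alpha(\xi)\ge0$.

By a Levi subgroup we mean the centralizer $L$ of a subtorus of $S$. For $a\in A$, let $L_a$ be generated by the elements of root groups of $L$ which fix $a$. Let $U_L^+$ be the unipotent group of a positive system of roots of $L$. For $a,a'\in A$, we have [BT, 7.3.1, 7.3.4, 7.6.3]
$$L(k)=L_{a'}\,(N\cap L)(k)\,L_a=U_L^+(k)\,(N\cap L)(k)\,L_a. \tag{1}$$

**(1.4)** Let $V=\bigoplus V_\lambda$ be the weight decomposition of $\rho$ under $S$.

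**Definition 1.3.** — A *toral map* for $\rho$ is a $G(k)$-equivariant map $f:z\mapsto\|\cdot\|_z$ from $\mathcal B(G,k)$ to the set of norms on $V$ such that
$$\Big\|\sum v_\lambda\Big\|_a=\max_\lambda e^{-\lambda(a)}\|v_\lambda\|_o\qquad(a\in A,\ v_\lambda\in V_\lambda). \tag{2}$$
It is a *Landvogt map* if these norms are diagonalizable.

Equivalently, the family (2) is $N(k)$-equivariant and $\rho(u)$ preserves $\|\cdot\|_a$ whenever $a\in A^u$. For semisimple $G$, Landvogt maps taken up to a constant factor are therefore the maps of [RTW2, 5.1]. If $L$ is a Levi subgroup and $V'$ is an $L$-stable sum of weight spaces, a Landvogt map restricts to one for $(L,V')$.

If $b\in\mathrm{End}(V)$ has weight components $b_\chi$, its operator norm is
$$\|b\|_a=\max_\chi e^{-\chi(a)}\|b_\chi\|_o. \tag{3}$$

**(1.5)** Let $\Pi$ be the convex hull of the weights. For a non-empty face $F$ of $\Pi$, let $C_F$ be the cone of those $\xi\in\Lambda$ whose minimum on $\Pi$ is attained at every point of $F$. These cones form the normal fan of $\Pi$.

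Map $A$ to a simplex by the homogeneous coordinates $[e^{-\lambda(a)}]_\lambda$, and let $\overline A{}^\rho$ be the closure of the image. This is the usual compactification attached to the normal fan, and it depends only on that fan [Fu, 4.1–4.2]. It is the disjoint union of the strata $A_F=A/\langle C_F\rangle$. The image $a_F\in A_F$ of $a\in A$ has coordinates $e^{-\lambda(a)}$ for $\lambda\in F$ and $0$ otherwise. It is the limit of $a+s\xi$ as $s\to+\infty$, for any $\xi$ in the relative interior of $C_F$.

The group $N(k)$ acts on $\overline A{}^\rho$. Let $P_x$ be generated by the stabilizer of $x$ in $N(k)$ and by the root group elements $u$ such that $x$ lies in the closure of $A^u$. Following [We], we let $\overline{\mathcal B}{}^\rho(G,k)$ be the topological quotient of $G(k)\times\overline A{}^\rho$ by
$$(g,x)\sim(h,y)\iff\exists n\in N(k),\quad y=nx\ \text{ and }\ g^{-1}hn\in P_x.$$
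Theorem 2.1 shows that this is an equivalence relation as soon as a toral map exists.

## 2. Extension of toral maps to the boundary

The field $k$ is still arbitrary, and $f$ is a toral map. Put $V_F=\bigoplus_{\lambda\in F}V_\lambda$ and $V^F=\bigoplus_{\lambda\notin F}V_\lambda$, and let $\mathrm{pr}_F$ be the projection onto $V_F$. By (2), $f$ extends to a continuous injection $\overline f:\overline A{}^\rho\to\mathcal X(V,k)$. It sends $a_F$ to the class of $\|\mathrm{pr}_F(\cdot)\|_a$, whose kernel is $V^F$.

**Theorem 2.1.** — *We have $\rho(g)\overline f(x)=\rho(h)\overline f(y)$ if and only if $(g,x)\sim(h,y)$. Hence $\overline f$ extends to an equivariant injection $\overline{\mathcal B}{}^\rho(G,k)\to\mathcal X(V,k)$. For a Landvogt map, this is a continuous map to $\overline{\mathcal B}_\delta(\mathrm{PGL}_V,k)$.*

**(2.1)** We begin with two lemmas on parabolic subgroups.

**Lemma 2.2.** — *Let $W_\bullet$ be a flag in $V$ which is stable under some parabolic $k$-subgroup. Its stabilizer in $G(k)$ is $Q(k)$ for a parabolic $k$-subgroup $Q$. If $g_n\in G(k)$ and the flags $\rho(g_n)W_\bullet$ converge, then $g_n=\gamma_nq_n$ with $\gamma_n$ convergent in $G(k)$ and $q_n\in Q(k)$.*

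***Proof.*** Over an algebraic closure, the reduced stabilizer $Q$ contains a Borel subgroup defined over the separable closure $k^s$. So it is parabolic and defined over $k^s$. Being Galois-stable, it is defined over $k$.

The orbit morphism from $X=G/Q$ to the variety of flags is proper and injective on geometric points. The limit flag therefore has a unique preimage $x$, rational over some finite extension $k'$. Compactness of $X_{k'}^{\rm an}$ shows that $g_nQ\to x$ in $X(k')$. Since $k$ is complete, $X(k)$ is closed in $X(k')$. Thus $x=\gamma Q$ with $\gamma\in G(k)$. The big cell gives $g_nQ=\gamma u_nQ$ for large $n$, with $u_n\to1$ in $G(k)$. $\square$

Let $L_F$ be the centralizer of the subtorus whose cocharacters span $\langle C_F\rangle$. Its roots are those vanishing on $C_F$, and it preserves $V_F$ and $V^F$. Let $R_F$ be generated by the groups $U_\alpha(k)$ such that $\alpha$ takes a positive value on $C_F$. Following the rays $a+s\xi$, we see that
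$$R_F\subset P_{a_F}\quad\text{and}\quad(L_F)_a\subset P_{a_F}. \tag{4}$$

**Lemma 2.3.** — *The stabilizer of $V^F$ in $G(k)$ is a parabolic subgroup $Q_F(k)$, equal to $L_F(k)R_F$. No root group of $L_F$ acts trivially on $V_F$.*

***Proof.*** For $\xi$ in the relative interior of $C_F$, the group $P(\xi)$ stabilizes $V^F$ and contains $L_F$. The unipotent radicals of these groups generate $R_F$. Hence $L_F(k)R_F$ is a subgroup of the stabilizer $Q_F(k)$ given by Lemma 2.2. For generic $\xi$ it contains $P(\xi)(k)$.

Let $\alpha$ be a root of $Q_F$ with $\alpha(\xi)<0$. Then $-\alpha$ is also a root of $Q_F$, so the reflection $s_\alpha$ is represented in $Q_F(k)$. It preserves $F$, hence $C_F$. Since $\alpha(s_\alpha\xi)>0$, we get $U_\alpha(k)\subset R_F$. This proves the equality.

A root $\alpha$ of $L_F$ is a linear combination of differences of weights in $F$, so $s_\alpha$ moves some weight in $F$. If $U_\alpha$ acted trivially on $V_F$, so would its conjugate $U_{-\alpha}$, and so would a representative of $s_\alpha$. This is a contradiction. $\square$

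**(2.2)** ***Proof of Theorem 2.1.*** By continuity, $\overline f$ is $N(k)$-equivariant and $P_x$ fixes $\overline f(x)$. This gives one implication.

For the other, suppose that $\rho(g)\overline f(x)=\overline f(y)$, where $x=a_F$ and $y=a'_{F'}$. We must find $n\in N(k)$ with $y=nx$ and $g\in nP_x$. Comparing kernels gives $\rho(g)V^F=V^{F'}$. By the Bruhat decomposition, $g\in Q_{F'}(k)n_0Q_F(k)$ for some $n_0\in N(k)$, and then $n_0F=F'$. Replacing $(g,y)$ by $(n_0^{-1}g,n_0^{-1}y)$, we may assume that $F'=F$ and $g\in L_F(k)R_F$.

By (1) and (4), $g=p'np$ with $p'\in P_y$, $n\in N(k)$ and $p\in P_x$. Then $\overline f(nx)=\overline f(y)$, so $y=nx$. Hence $P_y=nP_xn^{-1}$ and $g\in nP_x$.

For a Landvogt map, define $\overline A_V$ by a basis of weight vectors orthogonal for $f(o)$. The extension is induced by the continuous map $\rho\times\overline f:G(k)\times\overline A{}^\rho\to\mathrm{GL}_V(k)\times\overline A_V$, so it is continuous. $\square$

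## 3. Landvogt maps and the Berkovich map

Here $k$ is arbitrary and $G$ is semisimple. It is split in (3.1) and (3.2).

**(3.1)** Choose a Chevalley system $x_\alpha:\mathbb G_a\to U_\alpha$, and choose $o$ so that $x_\alpha(c)$ fixes $a$ exactly when $|c|\le e^{\alpha(a)}$. Write $\rho(x_\alpha(c))=\sum_jc^jX_\alpha^{(j)}$. Let $\mathcal U\subset\mathrm{End}(V)$ be the $k^\circ$-algebra generated by the $X_\alpha^{(j)}$ and the projections $p_\mu$ onto the weight spaces.

Fix a positive system. Let $X^+$ and $X^-$ denote ordered monomials in the $X_\alpha^{(j)}$ for positive and negative roots respectively. We use the Poincaré-Birkhoff-Witt theorem over $\mathbb Z$ [Ja, II.1.12]: any product of operators $X_\alpha^{(j)}$ is a combination of the $X^-p_\mu X^+$, with integer coefficients independent of $k$ and $V$. In particular, $\mathcal U$ is a finitely generated $k^\circ$-module.

Call a diagonalizable norm *admissible* if all elements of $\mathcal U$ have operator norm at most $1$.

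**Proposition 3.1.** — *The assignment $f\mapsto f(o)$ is a bijection from Landvogt maps to admissible norms, and admissible norms exist.*

***Proof.*** For a Landvogt map, $\rho(x_\alpha(1))$ preserves $f(o)$. So $f(o)$ is admissible by (2) and (3).

Conversely, the weight spaces are orthogonal for an admissible norm. Define $\|\cdot\|_a$ by (2). By (3), $\rho(x_\alpha(c))$ preserves this norm when $|c|\le e^{\alpha(a)}$. The family is $S(k)$-equivariant. The standard representatives of the reflections are products of elements $x_{\pm\alpha}(\pm1)$. They preserve $\|\cdot\|_o$ and permute the weight spaces, so the family is $N(k)$-equivariant.

Finally, if $M\subset V$ is a lattice, then $\mathcal UM$ is finitely generated and torsion-free, hence a lattice. The norm making one of its bases orthonormal is admissible. $\square$

**(3.2)** Let $\rho$ be absolutely irreducible. We recall the definition of $\underline\rho$ [RTW2, 4.1]. Sending a Borel subgroup to the unique hyperplane it stabilizes defines a morphism $\tilde\rho:\mathrm{Bor}(G)\to\mathbb P(V)$. It factors through $\mathrm{Par}_t(G)$, where $t=t(\check\rho)$ is the type of the stabilizer of such a hyperplane. Restriction of seminorms to $V$ gives a continuous map $\tau:\mathbb P(V)^{\rm an}\to\mathcal X(V,k)$. Then
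$$\underline\rho=\tau\tilde\rho\,\vartheta_\varnothing=\tau\tilde\rho\,\vartheta_t.$$

We also need the formula of [RTW2, 1.7]. Let $P\supset S$ be parabolic, of any type $t$. Give the big cell $\{uPu^{-1}:u\in\mathrm{rad}^u(P^{\rm op})\}$ the coordinates $u=\prod x_\alpha(T_\alpha)$. Then $\vartheta_t(a)$ is the monomial norm with $|T_\alpha|=e^{\alpha(a)}$.

***Proof of Theorem 3.*** Let $v_\lambda$ be a highest weight vector, and define a linear form $\ell$ by $p_\lambda v=\ell(v)v_\lambda$. By irreducibility, $M=\mathcal Uv_\lambda$ and $M'=\ell\,\mathcal U$ are lattices in $V$ and $V^\vee$. They are spanned by the $X^-v_\lambda$ and the $\ell X^+$ respectively. Let $\|\cdot\|_{\max}$ be the norm making a basis of $M$ orthonormal, and put
$$\|v\|_{\min}=\max_{X\in\mathcal U}|\ell(Xv)|=\max_{X^+}|\ell(X^+v)|.$$
Both norms are admissible. They take the value $1$ at $v_\lambda$, because $\ell(\mathcal Uv_\lambda)=k^\circ$. An admissible norm with $\|v_\lambda\|=1$ is at most $1$ on $M$ and satisfies $|\ell(Xv)|=\|p_\lambda Xv\|\le\|v\|$. Hence
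$$\|\cdot\|_{\min}\le\|\cdot\|\le\|\cdot\|_{\max}.$$
By (2) and equivariance, the corresponding Landvogt maps satisfy the same inequalities everywhere.

(i) The negative Borel subgroup stabilizes $\ker\ell$. So $\underline\rho(a)$ sends $v$ to the monomial norm of the polynomial $\ell(\rho(u)^{-1}v)$, where $u=\prod_{\alpha>0}x_\alpha(T_\alpha)$. The coefficients of this polynomial are the $\pm\ell(X^+v)$. If $v\in V_\mu$, only monomials of weight $\lambda-\mu$ occur. The resulting norm is therefore
$$\sum v_\mu\mapsto e^{\lambda(a)}\max_\mu e^{-\mu(a)}\|v_\mu\|_{\min}.$$
Up to homothety, this is the value at $a$ of the smallest Landvogt map. Both maps are equivariant, so they agree.

(ii) Uniqueness means that the two extreme norms agree, that is, the pairing $M'\times M\to k^\circ$ is perfect. Equivalently, the matrix $(\ell(X^+X^-v_\lambda))$ has rank $\dim V$ over $\tilde k$. This matrix comes from an integer matrix depending only on the root datum and $\lambda$. Over any field, the vectors $X^-v_\lambda$ span the simple module of highest weight $\lambda$ and the forms $\ell X^+$ span its dual. So the rank of the matrix over that field is the dimension of this module. This proves the criterion.

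If the extreme norms differ, the norms $\max(\|\cdot\|_{\min},c\|\cdot\|_{\max})$ are admissible, normalized and distinct for $c<1$ close to $1$. They are diagonalizable because two lattices have a common adapted basis. $\square$

**Example 3.2.** — For $\mathrm{SL}_2$ acting on binary forms of degree $n$ over $\mathbb Q_p$, the monomial $X^{n-i}Y^i$ has extreme norms $1$ and $|\binom ni|^{-1}$. So uniqueness fails for $n=p$. Admissible norms remain admissible after extension of scalars, so requiring compatibility with field extensions does not restore it.

**(3.3)** Let $G$ be any semisimple group. The functoriality hypothesis provides a finite Galois extension $k'/k$, a split maximal torus $T\supset S_{k'}$, and an equivariant embedding $\mathcal B(G,k)\subset\mathcal B(G,k')$. Under it, $A$ is an affine subspace with direction $\Lambda$ of the apartment $A'$ of $T$. The maps $\vartheta_t$ are compatible with the projection $\mathrm{Par}_t(G_{k'})^{\rm an}\to\mathrm{Par}_t(G)^{\rm an}$.

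Take a Landvogt map over $k'$ and restrict its norms from $V\otimes k'$ to $V$. This gives a toral map over $k$, and $\underline\rho$ arises in this way. If $k$ is stable, a $k'$-diagonalizable norm is $k$-diagonalizable, and so is its restriction to $V$. Hence over a stable field Landvogt maps exist for every $\rho$, and $\underline\rho$ is one of them when it is defined.

**Theorem 3.3.** — *If $\rho$ is absolutely irreducible and $t=t(\check\rho)$, then $\vartheta_t$ extends to an equivariant homeomorphism $\theta:\overline{\mathcal B}{}^\rho(G,k)\to\overline{\mathcal B}_t(G,k)$.*

***Proof.*** We first extend $\vartheta_t$ continuously to $\overline A{}^\rho$. This space maps continuously to the corresponding compactification of $A'$, so for this step we may assume that $G$ is split.

The open sets on which the coordinate of a vertex $\lambda$ of $\Pi$ is non-zero cover $\overline A{}^\rho$. The stabilizer $P$ of the hyperplane $V^{\{\lambda\}}$ has type $t$. The roots of $\mathrm{rad}^u(P^{\rm op})$ are those with $m=\langle\lambda,\alpha^\vee\rangle>0$. For such a root,
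$$e^{m\alpha(a)}=e^{-(s_\alpha\lambda)(a)}/e^{-\lambda(a)}.$$
Thus $e^\alpha$ extends continuously to our open set, with values in $[0,\infty)$. The monomial seminorm $\vartheta_t(a)$ extends with it, and these extensions agree on overlaps by density.

For general $G$ we obtain a continuous surjection $\theta:\overline A{}^\rho\to\overline A_t$. By continuity it is $N(k)$-equivariant and $P_x$ fixes $\theta(x)$. So it induces a surjection of the compactified buildings. The composite $\tau\tilde\rho\,\theta$ is the extension of the toral map $\underline\rho$, which is injective by Theorem 2.1. Hence $\theta$ is bijective. It is a homeomorphism between the compact apartments, so the quotient topologies agree. $\square$

## 4. Nearest points in root groups

In this section $k$ is stable.

**(4.1)** We first minimize over a large field.

**Lemma 4.1.** — *There is an algebraically closed valued extension $K/k$ with $|K^\times|=\mathbb R_{>0}$, all of whose finite-dimensional $k$-subspaces are diagonalizable.*

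***Proof.*** Let $(r_i)$ be a basis of $\mathbb R_{>0}$ modulo the divisible hull of $|k^\times|$. Give $k((T_i)_i)$, the field of rational functions in indeterminates $T_i$, the monomial absolute value with $|T_i|=r_i$. Let $K$ be a valued algebraic closure of it.

A finite-dimensional subspace $M\subset K$ lies in a finite extension $K_1$ of some $K_0=k(T_1,\dots,T_m)$. The generalized stability theorem [Ku, Theorem 1.1] says that a valued function field without transcendence defect over a defectless field is defectless. It applies to $K_0$. Hence the extension of completions $\widehat K_1/\widehat K_0$ satisfies $ef=n$ and has an orthogonal basis.

The Laurent monomials form an orthogonal topological basis of $\widehat K_0$ over $k$, so $\widehat K_1$ also has such a basis. Projection onto a large finite set of coordinates is isometric on $M$. We conclude by (1.1). $\square$

Fix this field $K$. A *gauge* on an affine space is a function
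$$x\mapsto\max_i\,(c_i|P_i(x)|)^{1/d_i},$$
given by finitely many polynomials $P_i$ and real numbers $c_i,d_i>0$. It is a gauge *over $k$* if the $P_i$ have coefficients in $k$. The same formula then defines it on $K$-points.

**Lemma 4.2.** — *A gauge on $K^n$ with bounded sublevel sets attains its minimum.*

***Proof.*** Let $r$ be the infimum. A minimizing sequence is bounded, so it has a cluster point in a Berkovich polydisc over $\widehat K$. Hence the system $|P_i|\le r^{d_i}/c_i$ has a solution in a valued extension of $K$. The right-hand sides belong to $|K|$. By Robinson's theorem [Ro], a non-trivially valued algebraically closed field is existentially closed in its valued extensions. So the system has a solution in $K^n$. $\square$

**(4.2)** Let $E_1,E_2$ be finite-dimensional $k$-vector spaces and $\beta:E_1\times E_1\to E_2$ a bilinear map. Let $U$ be the algebraic group $E_1\times E_2$ with law
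$$(x,z)(y,w)=(x+y,\ z+w+\beta(x,y)).$$
Give the coordinates on $E_j$ degree $j$. The dilations $c\cdot(x,z)=(cx,c^2z)$ are endomorphisms of $U$.

**Proposition 4.3.** — *Let $\nu$ and $D$ be gauges over $k$ on $U$. Assume that each polynomial $P_i$ of $\nu$ is homogeneous of degree $d_i$, and that on $U(K)$:*

*(a) $\nu$ vanishes only at $1$, $\ \nu(u^{-1})=\nu(u)$ and $\nu(uv)\le\max(\nu(u),\nu(v))$;*

*(b) $D(uv)\le\max(D(u),\nu(v))$ and $\nu(u^{-1}v)\le\max(D(u),D(v))$.*

*Then $D$ attains its minimum on $U(k)$.*

***Proof.*** By the Nullstellensatz, a power of each coordinate lies in the ideal generated by the polynomials of $\nu$. So $\nu$ has a positive lower bound on the set where the largest coordinate has absolute value $1$. By homogeneity its sublevel sets are bounded, and by (b) so are those of $D$.

Let $u'\in U(K)$ minimize $D$. By (b),
$$D(u)=\max\big(D(u'),\nu(u'^{-1}u)\big).$$
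It remains to minimize $\nu(u'^{-1}u)$ for $u\in U(k)$.

*First step — The case $E_2=0$.* Here $\nu$ is a norm on $E_1\otimes K$. Distances to $K$-subspaces are attained by Lemma 4.2, so $\nu$ is diagonalizable over $K$. By Lemma 4.1 and (1.1), every finite-dimensional $k$-subspace of $E_1\otimes K$ is diagonalizable over $k$. Applying this to $E_1+ku'$, we see that the distance from $u'$ to $E_1$ is attained.

*Second step — A formula for $\nu$.* In general, put $\|z\|=\nu(0,z)^2$ on $E_2\otimes K$ and $\|x\|=\min_z\nu(x,z)$ on $E_1\otimes K$. By Lemma 4.2 the minimum exists, and these are norms for which distances to subspaces are attained. As in the first step, they are diagonalizable over $K$, and over $k$ on finite-dimensional $k$-subspaces.

Choose an orthogonal basis $(e_i)$ of $E_1\otimes K$ and lifts $\varepsilon_i\in U(K)$ with $\nu(\varepsilon_i)=\|e_i\|$. For $x=\sum c_ie_i$, the ordered product $\prod c_i\cdot\varepsilon_i$ has the form $(x,s(x))$, where $s$ is a quadratic map. By (a), $\nu(x,s(x))=\|x\|$. Since $(x,z)=(x,s(x))(0,z-s(x))$ and $\|x\|\le\nu(x,z)$, we get
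$$\nu(x,z)=\max\big(\|x\|,\|z-s(x)\|^{1/2}\big).$$

Consider the bilinear map $b(x,y)=s(x+y)-s(x)-s(y)-\beta(x,y)$. Applying the formula to $(x,s(x))(y,s(y))$ gives $\|b(x,y)\|\le\max(\|x\|,\|y\|)^2$. Replacing $(x,y)$ by $(cx,c^{-1}y)$ improves this to
$$\|b(x,y)\|\le\|x\|\,\|y\|. \tag{5}$$

*Third step — Elimination of $z$.* Write $u'=(x',z')$ and $q(x)=z'+\beta(x',x-x')+s(x-x')$. Then
$$\nu(u'^{-1}(x,z))=\max\big(\|x-x'\|,\|z-q(x)\|^{1/2}\big).$$
Let $M_1=E_1+kx'$. Let $M\subset E_2\otimes K$ be a finite-dimensional $k$-subspace containing $E_2$, $b(M_1,M_1)$ and the coefficients of $q$ and $s$ in a $k$-basis of $E_1$. Put $M_2=M/E_2$, with the quotient norm, and denote images in $M_2$ by a bar. The spaces $M_1$, $M$ and $M_2$ are diagonalizable. So
$$D_1(x)=\max(\|x-x'\|,\|\bar q(x)\|^{1/2}),\qquad\nu_1(y)=\max(\|y\|,\|\bar s(y)\|^{1/2})$$
are gauges over $k$ on $E_1$. For $x\in E_1$, the number $D_1(x)$ is the minimum of $\nu(u'^{-1}(x,z))$ over $z\in E_2$.

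Since $\beta(E_1,E_1)\subset E_2$, we have the polynomial identities
$$\bar s(x+y)=\bar s(x)+\bar s(y)+\bar b(x,y),\qquad\bar q(x+y)=\bar q(x)+\bar s(y)+\bar b(x-x',y).$$
They persist when $M_1$ and $M_2$ are tensored over $k$ with $K$. So does (5) for $\bar b$, because it can be checked on orthogonal bases. Together they give (a) and (b) for $\nu_1$ and $D_1$ on the additive group $E_1\otimes K$. By the first step, $D_1$ attains its minimum on $E_1$. $\square$

**(4.3)** Let $G$ be reductive, $f$ a Landvogt map and $\alpha$ a non-divisible root with $\rho(U_\alpha)\ne1$. Consider the unipotent group
$$\Gamma_\alpha=1+\bigoplus_{j\in\mathbb Q_{>0}}\mathrm{End}(V)_{j\alpha}.$$

**Corollary 4.4.** — *For every $b\in\Gamma_\alpha(k)$ there is $v\in U_\alpha(k)$ with the following property: if $u\in U_\alpha(k)$ and $a\in A$ satisfy $f(ua)=b\cdot f(a)$, then $f(ua)=f(va)$.*

***Proof.*** As a variety with an action of $S$, the group $U_\alpha$ is $\mathfrak g_\alpha\times\mathfrak g_{2\alpha}$ [Bo, 21.17–21.19]. By homogeneity, its law has the form considered in (4.2).

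The map $\rho$ is injective on $U_\alpha(K)$. Indeed, $U_\alpha$ lies in an almost $k$-simple factor of $G$. On this factor the geometric kernel of $\rho$ is a proper Galois-stable normal subgroup. It is therefore central and contains no non-trivial unipotent element.

For $c\in\Gamma_\alpha(K)$, put $\nu_0(c)=\max_{j>0}\|c_{j\alpha}\|_o^{1/j}$. The sublevel sets of $\nu_0$ are subgroups. Hence the gauges
$$\nu(u)=\nu_0(\rho(u)),\qquad D(u)=\nu_0(b^{-1}\rho(u))$$
satisfy the hypotheses of Proposition 4.3. Let $v$ minimize $D$ on $U_\alpha(k)$.

By (3), $c\in\Gamma_\alpha(k)$ preserves $f(a)$ exactly when $\nu_0(c)\le e^{\alpha(a)}$. If $f(ua)=b\cdot f(a)$, then $D(v)\le D(u)\le e^{\alpha(a)}$. So $\nu(v^{-1}u)\le e^{\alpha(a)}$, and $f(ua)=f(va)$. $\square$

## 5. Satake compactifications over a stable field

In this section $k$ is stable, $G$ is reductive and $f$ is a Landvogt map. We call $\rho$ *non-degenerate* if no root group acts trivially. We pass to subsequences without changing notation.

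**(5.1)** We first consider norms lying in one apartment of $\mathrm{GL}_V$.

**Proposition 5.1.** — *Let $\rho$ be non-degenerate. Let $z_n\in\mathcal B(G,k)$ be such that one basis diagonalizes all the $f(z_n)$. Then there is $g\in G(k)$ with $f(z_n)\in f(gA)$ for infinitely many $n$.*

***Proof.*** Choose a minimal gallery $\mathfrak C_0,\dots,\mathfrak C_l=-\mathfrak C_0$ of Weyl chambers. Let $U_i$ be the unipotent group whose roots are positive on both $\mathfrak C_0$ and $\mathfrak C_i$. We show by induction on $i$ that, after extracting a subsequence and translating it by one element of $G(k)$,
$$f(z_n)=f(u_na_n)\quad\text{with }u_n\in U_i(k),\ a_n\in A.$$
For $i=0$ this follows from (1). For $i=l$ it is the proposition.

Assume it for some $i<l$. Let $\alpha$ be the non-divisible root which is positive on $\mathfrak C_i$ and negative on $\mathfrak C_{i+1}$. Then $U_i=U_{i+1}\rtimes U_\alpha$. Write $u_n=u'_nv_n$ accordingly.

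Choose $\xi$ in the common panel of the two chambers so that the only characters vanishing at $\xi$ are the rational multiples of $\alpha$. The roots of $U_{i+1}$ are positive at $\xi$. Order $X^*(S)$ totally by declaring $\chi>0$ if $\chi(\xi)>0$ or $\chi\in\mathbb Q_{>0}\alpha$. Put $\mathfrak n=\bigoplus_{\chi>0}\mathrm{End}(V)_\chi$, so that $\rho(u_n)\in1+\mathfrak n$.

Apply Lemma 1.1 to a complete flag refining the filtration $(V_{\ge\lambda})$. Along a subsequence, one splitting of this filtration is orthogonal for all the $f(z_n)$. It has the form $(bV_\lambda)$ with $b\in1+\mathfrak n$. The weight spaces are orthogonal for both $b^{-1}\cdot f(z_n)$ and $f(a_n)$. These two norms induce the same norm on each $V_{\ge\lambda}/V_{>\lambda}$, since $1+\mathfrak n$ acts trivially there. So they are equal, that is, $b^{-1}\rho(u_n)$ preserves $f(a_n)$.

Deleting the components with $\chi(\xi)>0$ defines a homomorphism $\pi:1+\mathfrak n\to\Gamma_\alpha(k)$, and $\pi(\rho(u_n))=\rho(v_n)$. By (3), $\pi$ sends isometries of $f(a_n)$ to isometries. Therefore $f(v_na_n)=\pi(b)\cdot f(a_n)$.

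Corollary 4.4 gives a single $v\in U_\alpha(k)$ with $f(v_na_n)=f(va_n)$ for all $n$. Then $f(v^{-1}z_n)=f(v^{-1}u'_nv\,a_n)$, and $v^{-1}u'_nv\in U_{i+1}(k)$. $\square$

**(5.2)** We now let the basis move.

**Proposition 5.2.** — *Let $\rho$ be non-degenerate and $z_n\in\mathcal B(G,k)$. Suppose that $f(z_n)$ is diagonalized by a basis $(e_{n,j})_j$, and that these bases converge to a basis $(e_j)$. Then, along a subsequence, $f(z_n)\in f(h_nA)$ with $h_n$ convergent in $G(k)$.*

***Proof.*** Write $|\cdot|=f(o)$ and $\|\cdot\|_n=f(z_n)$, and denote dual bases by a star. The constants implied in $\lesssim$, $\asymp$ and $o(\cdot)$ do not depend on the vectors involved or on $n$.

*First step — Separation of scales.* By (1), $z_n=g_na_n$ with $g_n\in G_o$ and $a_n\in A$. The operators $\rho(g_n)^{\pm1}$ are bounded.

We may assume that $(\lambda-\mu)(a_n)$ converges in $[-\infty,+\infty]$ for all weights $\lambda,\mu$. Finiteness of the limit is an equivalence relation. Number its classes $\Sigma_1,\dots,\Sigma_m$ so that the limit is $+\infty$ when $\lambda$ lies in an earlier class than $\mu$.

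Let $E\subset\Lambda$ be the rational subspace on which equivalent weights agree. Then $a_n=a'_n+c_n$ with $a'_n$ bounded and $c_n\in E$. Put $r_{n,i}=e^{-\lambda(c_n)}$ for $\lambda\in\Sigma_i$, so that $r_{n,i}/r_{n,i+1}\to0$. Let $V_i=\bigoplus_{\lambda\in\Sigma_i}V_\lambda$, with projection $\mathrm{pr}_i$, and let $W_i=V_1\oplus\dots\oplus V_i$. We have
$$\|\rho(g_n)v\|_n=\|v\|_{a_n}\asymp\max_ir_{n,i}|\mathrm{pr}_iv|. \tag{6}$$

The values of $\Sigma_1,\dots,\Sigma_m$ at $c_n$ decrease strictly for large $n$. So the same is true at some cocharacter $\eta\in E$. Its centralizer $L$ preserves each $V_i$, and $P(\eta)$ preserves $W_\bullet$. A root group with $\alpha(\eta)<0$ can preserve $W_\bullet$ only by acting trivially. By non-degeneracy, $P(\eta)(k)$ is therefore the full stabilizer of $W_\bullet$.

*Second step — Convergence of flags.* After extracting and renumbering, $\|e_{n,j}\|_n$ is non-decreasing in $j$. Let $J_i=\{j:\dim W_{i-1}<j\le\dim W_i\}$. We claim that
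$$\|e_{n,j}\|_n\asymp r_{n,i}\qquad(j\in J_i). \tag{7}$$
By counting dimensions, the span of the $e_{n,j'}$ with $j'\le j$ meets $\rho(g_n)(V_i\oplus\dots\oplus V_m)$ non-trivially. Likewise, the span of those with $j'\ge j$ meets $\rho(g_n)W_i$ non-trivially. Applying (6) to a non-zero vector of each intersection gives the two inequalities of (7).

Since $|e^*_{n,j}(v)|\,\|e_{n,j}\|_n\le\|v\|_n$, it follows that
$$|e^*_{n,j}(v)|=o(1)\,|v|\qquad(v\in\rho(g_n)W_i,\ j>\dim W_i). \tag{8}$$
So $\rho(g_n)W_i$ tends to the span of the $e_j$ with $j\le\dim W_i$. By Lemma 2.2, $g_n=\gamma_np_n$ with $\gamma_n$ convergent and $p_n\in P(\eta)(k)$. Translating the points and the bases by $\gamma_n^{-1}$, we may assume that $g_n\in P(\eta)(k)$. The operators $\rho(g_n)^{\pm1}$ are still bounded, and (6)–(8) still hold.

*Third step — Reduction to $L$.* Write $g_n=l_nu_n$ with $l_n\in L(k)$ and $u_n$ in the unipotent radical. The operators $\rho(l_n)^{\pm1}$ are the block diagonal parts of $\rho(g_n)^{\pm1}$, so they are bounded. Hence $\rho(u_n)-1$ is bounded. It maps $W_i$ into $W_{i-1}$, so by (6) its operator norm for $f(a_n)$ tends to $0$. Thus $f(z_n)=f(l_na_n)$ for large $n$.

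Put $w_n=l_na'_n$. Then $f(w_n)\asymp|\cdot|$. The spaces $V_i$ are orthogonal for both $f(z_n)$ and $f(w_n)$, and $f(z_n)=r_{n,i}f(w_n)$ on $V_i$.

*Fourth step — One basis diagonalizes the $f(w_n)$.* Let $v\in V_i$ be non-zero, so that $\|v\|_n\asymp r_{n,i}|v|$. Consider
$$v=\sum_je^*_{n,j}(v)\,\mathrm{pr}_i(e_{n,j}).$$
For $j$ in an earlier block than $J_i$, the term has norm $o(r_{n,i})|v|$ by (7). For $j$ in a later block the same is true by (8), because $\|\mathrm{pr}_i(e_{n,j})\|_n\lesssim r_{n,i}$. So for large $n$,
$$\|v\|_n\le\max_{j\in J_i}|e^*_{n,j}(v)|\,\|e_{n,j}\|_n\le\|v\|_n.$$
Replacing $e^*_{n,j}$ by its limit $e_j^*$ causes errors of size $o(r_{n,i})|v|$. By the ultrametric inequality, the maximum does not change. Hence the fixed forms $(e_j^*)_{j\in J_i}$ are orthogonal coordinates on $V_i$ for all large $n$.

Proposition 5.1, applied to $L$, now gives $l\in L(k)$ with $f(w_n)=f(la''_n)$ and $a''_n\in A$, along a subsequence. Since $l$ preserves each $V_i$, we conclude that $f(z_n)=f(l(a''_n+c_n))$. $\square$

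**(5.3)** We can now finish the proof of Theorem 1.

**Theorem 5.3.** — *The map $\overline f:\overline{\mathcal B}{}^\rho(G,k)\to\overline{\mathcal B}_\delta(\mathrm{PGL}_V,k)$ is closed. It is therefore a homeomorphism onto the closure of $f(\mathcal B(G,k))$.*

***Proof.*** Let $Y\subset\overline{\mathcal B}{}^\rho(G,k)$ be closed. We must show that the preimage of $\overline f(Y)$ in the metrizable space $\mathrm{GL}_V(k)\times\overline A_V$ is closed. So let $(b_n,y_n)\to(b,y)$, where $b_ny_n=\overline f(z_n)$ and $z_n\in Y$. The seminorms $\overline f(z_n)$ are diagonalized by bases $(e_{n,j})$ converging to a basis.

We claim that, along a subsequence, $z_n=h_nx_n$ with $h_n$ convergent in $G(k)$ and $x_n\in\overline A{}^\rho$.

We may assume that $z_n=g_n(a_n)_F$ for a fixed face $F$. We may also assume that the kernel $\rho(g_n)V^F$ is spanned by the $e_{n,j}$ with $j$ in a fixed set $J$. These kernels converge. By Lemmas 2.2 and 2.3, after translating by a convergent sequence we have $g_n\in L_F(k)R_F$. By (4), we may take $g_n\in L_F(k)$.

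The vectors $\mathrm{pr}_F(e_{n,j})$ with $j\notin J$ then form bases of $V_F$ converging to a basis. They diagonalize the restrictions of $f(g_na_n)$ to $V_F$. The representation of $L_F$ on $V_F$ is non-degenerate by Lemma 2.3. So Proposition 5.2 gives a convergent sequence $h_n\in L_F(k)$ and points $a'_n\in A$ such that $f(g_na_n)$ and $f(h_na'_n)$ agree on $V_F$. Since $\overline f$ is injective, $z_n=h_n(a'_n)_F$. This proves the claim.

As $\overline A{}^\rho$ is compact and metrizable, we may assume that $(h_n,x_n)\to(h,x)$. Then $hx\in Y$. In the Hausdorff space $\mathcal X(V,k)$, the sequence $\overline f(z_n)$ tends both to $\overline f(hx)$ and to $by$. Hence $by\in\overline f(Y)$.

The last assertion follows from Theorem 2.1 and the density of the image of $\mathcal B(G,k)$ in $\overline{\mathcal B}{}^\rho(G,k)$. $\square$

## 6. The hypothesis on the ground field

The field $k$ is again arbitrary. We describe the points of the tree of $\mathrm{SL}_2$ over $k$ as discs $\mathbb D(c,s)$ with $c\in k$ and $s>0$. Here $\mathbb D(c,s)=\mathbb D(c',s)$ when $|c-c'|\le s$. The discs with a given centre form an apartment.

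**(6.1)** ***Proof of Theorem 2.*** Theorem 1 shows that (a) implies (b).

*(a) implies (c).* A Galois-invariant dominant weight in the root lattice is the highest weight of an absolutely irreducible representation defined over $k$ [Ti, Théorème 3.3]. So $H$ has such a representation $\sigma$ of cotype $t$. The composite $\underline\sigma\circ\phi_*$ is a Landvogt map for $\sigma\circ\phi$. The weight polytope of $\sigma\circ\phi$ is the projection of that of $\sigma$, so its normal fan is the inverse image fan.

By Theorem 1, $\overline{\mathcal B}{}^{\sigma\circ\phi}(G,k)$ and $\overline{\mathcal B}_t(H,k)$ are closed subspaces of the same space of seminorms. The first is the closure of a subset of the second, so it is a closed subspace of the second.

Suppose from now on that $k$ is not stable. Then some finite *separable* extension $k'/k$ is not diagonalizable. Indeed, $k^s$ is dense in the algebraic closure. A small perturbation of a basis therefore embeds any finite extension isometrically, as a $k$-vector space, into a finite separable one.

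*(b) fails.* Let $G=\mathrm R_{k'/k}\mathrm{SL}_2$, which is quasi-split. Over $k^s$ it is a product of copies of $\mathrm{SL}_2$ indexed by the embeddings $\iota:k'\to k^s$. The tensor product of their standard representations descends to an absolutely irreducible representation $V$, with Galois permuting the factors.

By (3.2) and (3.3), the value of $\underline\rho$ at the standard vertex is the restriction to $V$ of the norm making the tensor basis orthonormal. Let $v_\iota$ be the tensor with $e_2$ in position $\iota$ and $e_1$ elsewhere. The map $c\mapsto\sum_\iota\iota(c)v_\iota$ embeds $k'$ isometrically into $V$. So this norm is not diagonalizable, and $\underline\rho$ does not take its values in $\overline{\mathcal B}_\delta(\mathrm{PGL}_V,k)$.

*(c) fails.* We may take $k'/k$ Galois. The defect $n/ef$ is multiplicative in towers. By Ostrowski's lemma it is a power of the residue characteristic $p$, which must be positive. The fixed field of a Sylow $p$-subgroup thus has no defect over $k$. Above it, $k'$ is a tower of extensions of degree $p$, and one of them, say $k_2/k_1$, has $e=f=1$.

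For $c\in k_2\setminus k_1$, the distance $r$ from $c$ to $k_1$ is then positive and not attained. Consider $\mathrm R_{k_1/k}\mathrm{SL}_2\subset\mathrm R_{k_2/k}\mathrm{SL}_2$, the inclusion of their trees, and $t=\varnothing$. The disc $\mathbb D(c,s)$ lies in the smaller tree for $s>r$, but not for $s=r$. Ends are sent to ends, so the image of the compactified tree is not closed. $\square$

**(6.2)** We finally determine the range of fields for split groups.

**Proposition 6.1.** — *If $k$ has characteristic $0$, assertion (b) of Theorem 2 holds for all split groups. If $k$ has characteristic $p$, it holds for all split groups if and only if every element of $k$ has a nearest point in $k^p$.*

***Proof.*** Suppose that $c\in k$ has no nearest point in the closed subfield $k^p$, and let $r>0$ be its distance to $k^p$. Let $\rho$ be the Frobenius twist of the standard representation of $\mathrm{SL}_2$. Then $\underline\rho$ sends $\mathbb D(c',s)$ to $\mathbb D(c'^p,s^p)$. Its image contains $\mathbb D(c,s)$ for $s>r$ but not for $s=r$, so (b) fails.

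We turn to the positive assertions. For split $G$, the map $\underline\rho$ is a Landvogt map by Theorem 3. Section 5 used stability only to minimize the gauge $D$ of Corollary 4.4, for a root $\alpha$ of some $L_F$ acting on $V_F$. Let $q\ge1$ be the least integer such that $X=X_\alpha^{(q)}$ is non-zero on $V_F$. We claim that $X$ has norm $1$ on $V_F$, and that every element of $k$ has a nearest point in $k^q$.

In characteristic $p$, the representation is defined over $\mathbb F_p$. By uniqueness in Theorem 3, an $\mathbb F_p$-basis of weight vectors is orthonormal, so $\|X\|=1$. The map $c\mapsto c^qX$ is additive, so $q$ is a power of $p$. If $c_1^p$ is nearest to $c$ in $k^p$, then $|c-y^p|=\max(|c-c_1^p|,|c_1-y|^p)$ for all $y\in k$. Nearest points in $k^q$ therefore exist by induction.

In characteristic $0$ we have $q=1$. Choose a vertex $\lambda$ of $F$ with $\langle\lambda,\alpha^\vee\rangle>0$, and take it as highest weight. By the computation in (3.2), the unit ball of $\|\cdot\|_{\min}$ is the module of sections of the corresponding ample line bundle on the Chevalley model of $\mathrm{Par}_{t(\check\rho)}(G)$. This bundle is very ample over $k^\circ$ [Ja, II.8.5, II.8.8], so its sections separate tangent vectors on the special fibre. Hence $\ell(Xv)$ is a unit for some $v$ of norm $1$ and weight $\lambda-\alpha$. This weight lies on the segment $[\lambda,s_\alpha\lambda]\subset F$, so $\|X\|=1$ on $V_F$.

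Identify $U_\alpha(k)$ with $k$ through $x_\alpha$. Then $\nu(c)\le|c|$ by admissibility. The component of weight $q\alpha$ of $b^{-1}\rho(x_\alpha(c))$ has the form $c^qX-Z$, with $Z$ independent of $c$. Let $c_0X$ be a point of $kX$ nearest to $Z$. Then $D(c)^q\ge|c^q-c_0|$. If $y^q$ is nearest to $c_0$ in $k^q$, we get $|c-y|^q=|c^q-y^q|\le D(c)^q$. Hence
$$D(y)\le\max(D(c),|c-y|)=D(c)$$
for all $c\in k$, and $D$ attains its minimum. $\square$

**Remark 6.2.** — The condition in characteristic $p$ holds for perfect fields. It fails for the completed residue field $k$ of a point of type 4 on the affine line over an algebraically closed field of characteristic $p$. There $k/k^p$ is immediate, and it is non-trivial because $d/dT$ extends continuously to $k$.
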